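\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\rk}{\operatorname{rk}}

\title{On Extremal $k$-Graphs With Many Pairs of\\ 2-Intersecting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can a $k$-uniform hypergraph on $n$ vertices have if fewer than $r$ pairs of its edges share two or more vertices? The case $r=1$ is the classical packing problem, and Chee and Ling studied the case $r=2$ for $k\le4$. In this paper, we give an explicit asymptotic formula for every $k$ and every $r$ that is not of the order of an even power of $n$. The leading constant changes at each of $n^2,n^4,\dots,n^{2k-4}$. More generally, for edges sharing $t$ or more vertices, we determine the asymptotics for all $k>t$ and $r=n^\gamma$, apart from finitely many values of $\gamma$. The constant is given by a minimum over $t$-wise balanced designs on $k$ points.
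\end{abstract}

\section{Introduction}

A {\em $k$-graph} is a pair $G=(X,\A)$ in which $X$ is a finite set of {\em vertices} and $\A$ is a family of $k$-subsets of $X$, its {\em edges}. We call $|X|$ the {\em order} and $|\A|$ the {\em size} of $G$. Two distinct edges are {\em $t$-intersecting} if they have at least $t$ common vertices, and $p(G)$ denotes the number of unordered $t$-intersecting pairs in $G$. Let $\Lambda(k,s)$ consist of two edges with exactly $s$ common vertices, and put
\[
\F(k,t)=\{\Lambda(k,s):t\le s<k\},\qquad \F(k)=\F(k,2).
\]
Throughout, $k>t\ge1$ are fixed and $n\to\infty$. We write $a\ll b$ for $a/b\to0$.

Boros et al.\ \cite{BCFY} studied Tur\'an problems in which some copies of the forbidden hypergraphs are tolerated. We use their function as Chee and Ling \cite{CL} did, counting all forbidden copies together. Thus $T(n,\F(k,t),r)$ is the largest size of a $k$-graph $G$ of order $n$ with $p(G)<r$. Its inverse is $P(n,m)$, the least value of $p(G)$ over all $k$-graphs of order $n$ and size $m$.

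For $r=1$ we obtain the packing number $D(n,k,t)$. This is also the largest size of a binary code of length $n$, constant weight $k$, and minimum distance $2(k-t+1)$. Its asymptotic value was conjectured by Erd\H os and Hanani.

\begin{theorem}[R\"odl \cite{R}]\label{rodl}
We have $D(n,k,t)\sim\binom nt/\binom kt$.
\end{theorem}

For large $n$, the exact value is known when $t=2$ \cite{CY} and when the divisibility conditions for a Steiner system hold \cite{K}. Chee and Ling \cite{CL} found $T(n,\F(3),2)$ for all $n$, and $T(n,\F(4),2)$ for all but eleven $n$.

Deleting an edge from each $t$-intersecting pair leaves a packing, so Theorem \ref{rodl} gives the asymptotics of $T(n,\F(k,t),r)$ for all $r\ll n^t$. We are concerned with the range $r\gg n^t$, or equivalently $m\gg n^t$. Here Tur\'an's theorem and a random choice of edges give
\begin{equation}\label{trivial}
(1-o(1))\binom kt\frac{m^2}{2\binom nt}\ \le\ P(n,m)\ \le\ (1+o(1))\binom kt^2\frac{m^2}{2\binom nt}.
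\end{equation}
The upper bound is easily seen to be tight when $k=t+1$. We know of no earlier determination of the constant in general. The opposite problem, of minimizing the number of disjoint pairs, is treated by Das, Gan, and Sudakov \cite{DGS}. Supersaturation for a single forbidden $\Lambda(k,t)$ is studied by Kupavskii and Shubin \cite{KS}.

In this paper, we close the gap in (\ref{trivial}). For the family considered in \cite{CL}, we prove that if $1\le j\le k-2$ and $n^{2j}\ll r\ll n^{2j+2}$, then
\[
T(n,\F(k),r)\sim\frac{n\sqrt r}{\binom k2-\binom{k-j}2+\sqrt{\binom{k-j}2}}.
\]
For every $t$, and all but finitely many $\beta\in(t,k)$, we prove that $m=n^{\beta+o(1)}$ implies
\[
P(n,m)\sim\bigg(\min_{\B}\sum_{B\in\B}\binom{|B|}t^{1/2}\bigg)^2\frac{m^2}{2\binom nt}.
\]
Here $\B$ ranges over the $t$-wise balanced designs on $k$ points whose dimension, an entropic parameter defined in Section \ref{prelim}, exceeds $\beta$. Designs appear because, in a $k$-graph with few $t$-intersecting pairs, the subsets of high degree form such a design inside almost every edge.

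\section{Design-theoretic preliminaries}\label{prelim}

We write $[k]$ for $\{1,\dots,k\}$. A {\em $t$-wise balanced design} on a finite set is a family $\B$ of subsets of size at least $t$, called {\em blocks}, such that every $t$-subset lies in exactly one block. Unless stated otherwise, a {\em design} is a $t$-wise balanced design on $[k]$. It is {\em proper} if $[k]$ is not a block. Its {\em cost} is
\[
c(\B)=\sum_{B\in\B}\binom{|B|}t^{1/2}.
\]
A set of points is {\em closed} if it contains every block that it meets in at least $t$ points. A set {\em generates} the design if the only closed set containing it is the whole point set. The {\em rank} $\rk(\B)$ is the least size of a generating set. Blocks are closed, and so are sets of fewer than $t$ points. Hence $\B$ is proper if and only if $\rk(\B)>t$.

For $1\le j\le k-t$, the {\em pencil} $\PP_j$ has as blocks the set $[k-j]$ and all $t$-sets not contained in it. It has rank $t+j$ and cost
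\[
\kappa(k,t,j)=\binom kt-\binom{k-j}t+\binom{k-j}t^{1/2},
\]
which increases with $j$.

For $Y\subseteq Q^k$ and $S\subseteq[k]$, let $Y_S$ be the projection of $Y$ onto the positions in $S$. We call $Y$ a {\em $\B$-code} if any two words that agree in $t$ positions also agree on the block containing those positions. The set of positions in which two words agree is then closed, so
\begin{equation}\label{rankbound}
|Y|\le|Q|^{\rk(\B)}.
\end{equation}

The {\em dimension} $\dim\B$ is the supremum of the numbers $\rho$ with the following property. For each $\delta>0$, there exist $h>0$ and a random word $\xi$, supported on a finite $\B$-code, whose Shannon entropies (in bits) satisfy
\begin{equation}\label{dim}
H(\xi_x)\le h\ \ (x\in[k]),\qquad H(\xi_I)\ge(t-\delta)h\ \ (|I|=t),\qquad H(\xi)\ge\rho h.
\end{equation}
A generating set of positions determines the word, so $\dim\B\le\rk(\B)$. Entropy is used in a similar way by Gogacz and Toru\'nczyk \cite{GT} for functional dependencies, and by Kupavskii and Terekhov \cite{KT} for set systems with restricted intersections.

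A $\B$-code $Y\subseteq Q^k$ is a {\em linear representation of dimension $\rho$} if $Q$ is a nonzero finite vector space, $Y$ is a subspace of size $|Q|^\rho$, and $Y_I=Q^I$ for every $t$-set $I$. Taking $\xi$ uniform on $Y$ shows that then $\dim\B\ge\rho$. The $a$-fold direct sum of $Y$ is a linear representation of the same dimension over $Q^a$. We call $Y$ {\em thin} if distinct words agree on at most one block.

Part (ii) of the next lemma is in the spirit of a construction of R\"odl and Tengan \cite{RT}.

\begin{lemma}\label{reps}
The following hold.
\begin{enumerate}
\item[{\rm(i)}] The pencil $\PP_j$ has a linear representation of dimension $t+j$.
\item[{\rm(ii)}] A proper design with $b$ blocks has a thin linear representation of dimension $t+1/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb F$ be a finite field with more than $2^k$ elements. For (i), fill the first $k-j$ positions with the values of a polynomial of degree less than $t$ at $k-j$ fixed points of $\mathbb F$, and fill the other positions freely.

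For (ii), put $Q=\mathbb F^{\B}$. For $g\in Q$, let $w(g)\in Q^k$ be the word whose entry in position $x$ is $g$ with the coordinates $B\ni x$ set to zero. Every block misses a point, so these words form a space $W$ of dimension $b$. Let $I$ be a $t$-subset of a block $B$. No other block contains $I$. So the words of $W$ that vanish on $I$ are the multiples of $w(e_B)$, where $e_B$ is the unit vector at $B$, and these vanish on all of $B$. In particular, $\dim W_I=b-1$.

Choose $v_1,\dots,v_{(t-1)b+1}\in Q^k$ in turn so that, for every $t$-set $I$, their projections onto $I$ are linearly independent modulo $W_I$. This is possible because each choice has to avoid fewer than $|\mathbb F|$ proper subspaces. Let $Y$ be spanned by $W$ and the $v_i$. Then $\dim Y=tb+1$ and $Y_I=Q^I$. A word of $Y$ that vanishes on $I$ lies in $W$, and hence is a multiple of $w(e_B)$. So $Y$ is a $\B$-code. It is thin because the words $w(e_B)$ are linearly independent.
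\end{proof}

We also need two standard results.

\begin{theorem}[Frankl and R\"odl \cite{FR}]\label{FR}
Let $\HH$ be a $t$-graph with at least one edge, and let $\epsilon>0$. For all large $N$, the complete $t$-graph of order $N$ contains edge-disjoint copies of $\HH$ that cover at least $(1-\epsilon)\binom Nt$ edges.
\end{theorem}

\begin{theorem}[Pippenger and Spencer \cite{PS}]\label{PS}
Fix $w\ge1$, and let $\Delta\to\infty$. Consider $w$-uniform hypergraphs, with repeated edges allowed and with order tending to infinity, in which every vertex lies in $(1+o(1))\Delta$ edges and every two vertices lie in $o(\Delta)$ edges. Their edges can be colored with $(1+o(1))\Delta$ colors so that edges of the same color are disjoint.
\end{theorem}

\section{Designs inside the edges}

In this section, we bound $P(n,m)$ from below. The heavy sets in the following proof play the role of the kernels in F\"uredi's delta-system method \cite{F}, but we must account for almost all edges rather than a constant fraction of them. The vectors $f_A$ are used as in Lov\'asz's bound on the Shannon capacity \cite{L}.

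\begin{lemma}\label{structure}
For all $c>0$ and $0<\epsilon<1$, there is a constant $C$ with the following property. Let $G=(X,\A)$ have order $n$ and size $m\ge Cn^t$, and suppose that
\[
p(G)\le(1-\epsilon)\frac{c^2m^2}{2\binom nt}.
\]
Then there exist a design $\B$ with $c(\B)<c$ and a $\B$-code $Y\subseteq X^k$ with $|Y|\ge m/C$, in which at most $Cm/n^t$ words take any prescribed values in any $t$ positions.
\end{lemma}

\begin{proof}
Put $\mu=m/\binom nt$, and fix $0<\eta<1/5$ with $1-\epsilon+\eta/c^2\le(1-5\eta)^2$. For $S\subseteq X$, let $d(S)$ be the number of edges containing $S$. We have
\[
\sum_{|U|=t}d(U)^2\le\binom kt\big(2p(G)+m\big)\le\binom kt(c^2+1)m\mu.
\]
Put $M=\binom kt(c^2+1)/\eta$. At most $\eta m$ edges contain a $t$-set $U$ with $d(U)>M\mu$. Delete them. From now on, $d$ refers to the remaining edges.

{\em Heavy and light sets.} Put $\theta_0=\eta/(4^kM^2)$ and $\theta_{i+1}=\theta_i^3$. The intervals $[\theta_{i+1}\mu,\theta_i\mu)$ are disjoint, and each edge has $2^k$ subsets. So there is $\theta=\theta_i$, with $i\le2^k/\eta$, such that at most $\eta m$ edges have a subset $S$ with $\theta^3\mu\le d(S)<\theta\mu$. Call a set $S$ of at least $t$ vertices {\em heavy} if $d(S)\ge\theta\mu$, and {\em light} if $d(S)<\theta^3\mu$. Since $C$ is large, every edge is light. Every $t$-set $U$ satisfies $\sum_{S\supseteq U}d(S)\le2^kM\mu$, so it lies in at most $\lambda=2^kM/\theta$ heavy sets.

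Call a remaining edge $A$ {\em good} if
\begin{enumerate}
\item[(a)] every subset of $A$ of size at least $t$ is heavy or light;
\item[(b)] every $t$-subset of $A$ is heavy; and
\item[(c)] any two heavy subsets of $A$ with $t$ common vertices have a heavy union.
\end{enumerate}
At most $\eta m$ edges fail (a), and at most $\binom nt\theta\mu\le\eta m$ fail (b). An edge that satisfies (a) and fails (c) contains a light union of two heavy sets through a common $t$-set. There are at most $\binom nt\lambda^2$ such unions, so there are at most $\binom nt\lambda^2\theta^3\mu=4^kM^2\theta m\le\eta m$ such edges. Hence at least $(1-4\eta)m$ edges are good. By (b) and (c), the maximal heavy subsets of a good edge $A$ form a $t$-wise balanced design $\B_A$ on $A$.

{\em Many of these designs are cheap.} Let $\A^*$ be the set of good edges with $c(\B_A)\ge c$. For $A\in\A^*$, define a function $f_A$ on the $t$-subsets of $X$ by
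\[
f_A(U)=\begin{cases}\binom{|B|}t^{-1/2}&\text{if $U\subseteq B\in\B_A$,}\\ 0&\text{if $U\not\subseteq A$.}\end{cases}
\]
Then $\sum_Uf_A(U)=c(\B_A)\ge c$.

Let $A,A'\in\A^*$ and $S=A\cap A'$. If $|S|<t$, then $\langle f_A,f_{A'}\rangle=0$. If $S$ is heavy, then $A\ne A'$, and $S$ lies in a block of $\B_A$ and in a block of $\B_{A'}$. Both functions are then at most $\binom{|S|}t^{-1/2}$ on the $t$-subsets of $S$, so $\langle f_A,f_{A'}\rangle\le1$. Otherwise $S$ is light. There are at most $2^k\theta^3m\mu$ ordered pairs of this last kind, each with inner product at most $2^k$. By the Cauchy--Schwarz inequality,
\[
\frac{c^2|\A^*|^2}{\binom nt}\le\Big\|\sum_{A\in\A^*}f_A\Big\|^2\le2p(G)+4^k\theta^3m\mu\le\big((1-\epsilon)c^2+\eta\big)\frac{m^2}{\binom nt}.
\]
Thus $|\A^*|\le(1-5\eta)m$, and at least $\eta m$ good edges have $c(\B_A)<c$.

{\em Extracting a code.} Order the vertices of each of these edges arbitrarily, turning it into a word of $X^k$ and its design into a design on $[k]$. At least $\eta m/2^{2^k}$ of the words carry the same design $\B$.

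Let $I$ be a $t$-subset of a block $B$ of $\B$. For each value $a\in X^I$ that occurs, the words with this value have at most $k!\,\lambda$ different restrictions to $B$, since these restrictions are orderings of heavy sets. Choose one of them at random, independently for each pair $(I,a)$. Let $Y$ consist of the words that agree with the chosen restriction for every $I$. Then $Y$ is a $\B$-code, and each word belongs to it with probability at least $(k!\,\lambda)^{-\binom kt}$. So some outcome has $|Y|\ge m/C$. Finally, any values in $t$ positions are shared by at most $M\mu\le Cm/n^t$ words.
\end{proof}

\begin{corollary}\label{lower}
We have $P(n,m)\ge(1-o(1))c^2m^2/\big(2\binom nt\big)$ in each of the following situations.
\begin{enumerate}
\item[{\rm(i)}] $m\gg n^R$ for an integer $R$ with $t\le R<k$, and $c$ is the least cost of a design of rank greater than $R$.
\item[{\rm(ii)}] $m=n^{\beta+o(1)}$ with $t<\beta<k$, and $c$ is the least cost of a design of dimension at least $\beta$.
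\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{structure} applies for some $\epsilon$ and infinitely many $n$. We may assume that it always gives the same design $\B$, with $c(\B)<c$.

In case (i), we have $|Y|\gg n^R$, so $\rk(\B)>R$ by (\ref{rankbound}). In case (ii), let $\xi$ be uniform on $Y$. Then $H(\xi_x)\le\log n$ for every $x$, and $H(\xi_I)\ge t\log n-2\log C$ for every $t$-set $I$. Also $H(\xi)\ge(\beta-o(1))\log n$. So $\dim\B\ge\beta$. Either conclusion contradicts the definition of $c$.
\end{proof}

\section{Constructions from designs}

We now construct $k$-graphs that meet these bounds. If $G$ has order at most $n$ and size $M\ge m$, then choosing $m$ of its edges at random shows that
\begin{equation}\label{sample}
P(n,m)\le p(G)\,m^2/M^2.
\end{equation}
So it suffices to find large $k$-graphs for which $p(G)/M^2$ is small.

Fix a proper design $\B$ with $b$ blocks and cost $c$. A {\em $\B$-system} on $X$ is a set $\Phi$ of injections $\phi\colon[k]\to X$ with the following property. If $\phi,\phi'\in\Phi$ and $\phi(I)=\phi'(I')$ for $t$-sets $I$ and $I'$, then $I=I'$, and $\phi$ and $\phi'$ agree on the block containing $I$. The restrictions $\phi|_B$, for $B\in\B$, are the {\em cells} of the system. The system has {\em degrees} $(u_B)$ if each cell $\phi|_B$ belongs to exactly $u_B$ members. It is {\em thin} if distinct members share at most one cell.

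The images of the members are distinct, and two of them are $t$-intersecting only if the members share a cell. So they form a $k$-graph $G$ of size $|\Phi|$ with
\begin{equation}\label{pairs}
p(G)\le\frac12|\Phi|\sum_Bu_B.
\end{equation}

\subsection{The case of a linear representation}

\begin{lemma}\label{seed}
For each $\epsilon>0$, there are integers $u_B$ such that, for all large $N$, there is a thin $\B$-system $\Phi$ on $N$ points with degrees $(u_B)$ and
\[
\sum_Bu_B\le(1+\epsilon)\,c^2\,|\Phi|\Big/\binom Nt.
\]
\end{lemma}

\begin{proof}
Put $w_B=\binom{|B|}t$ and $u_B=\lceil u\sqrt{w_B}\rceil$, where $u$ is a large integer. For each $g$ in $\Gamma=\prod_B[u_B]$, define
\[
\phi_g(x)=\big(x,(g_B)_{B\not\ni x}\big).
\]
If $I$ is a $t$-subset of $B$, then $\phi_g(I)$ determines $I$ and all coordinates of $g$ other than $g_B$, and these determine $\phi_g|_B$. Since $\B$ is proper, the maps $\phi_g$ are distinct. So they form a thin $\B$-system with degrees $(u_B)$.

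Let $\HH$ be the $t$-graph of all sets $\phi_g(I)$. It has $|\Gamma|\sum_Bw_B/u_B\le|\Gamma|c/u$ edges. By Theorem \ref{FR}, we can place edge-disjoint copies of $\HH$ on $N$ points so as to cover at least $(1-1/u)\binom Nt$ of the $t$-sets. The corresponding copies of our system together form a thin $\B$-system $\Phi$ with the same degrees, and $|\Phi|\ge(u-1)\binom Nt/c$. Since $\sum_Bu_B\le(u+1)c$, the lemma follows when $u$ is large.
\end{proof}

\begin{lemma}\label{blowup}
Suppose that $\B$ has a linear representation of dimension $\rho$, and fix $\epsilon>0$. For all large $n$, there is a $\B$-system $\Phi$ on $n$ points, with $\Theta(n^\rho)$ members and degrees $u_B=\Theta(n^{\rho-t})$, such that
\[
\sum_Bu_B\le(1+\epsilon)\,c^2\,|\Phi|\Big/\binom nt.
\]
If the representation is thin, then so is $\Phi$.
\end{lemma}

\begin{proof}
Let $N_0$ be a large constant. By taking direct sums, we obtain a representation $Y\subseteq Q^k$ with $q=|Q|\le n/N_0$ and $q=\Theta(n)$. Put $N=\lfloor n/q\rfloor$. Let $\Phi_0$ be the system on $[N]$ given by Lemma \ref{seed} with $\epsilon/2$ in place of $\epsilon$, and let $(u_B^0)$ be its degrees.

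For $\phi\in\Phi_0$ and $y\in Y$, take the map $x\mapsto(\phi(x),y_x)$ into $[N]\times Q$. These maps form a $\B$-system with $|\Phi_0|q^\rho$ members, which is thin if $Y$ is. Since $|Y_B|=q^t$, its degrees are $u_B^0q^{\rho-t}$. The required inequality follows because $\binom Ntq^t\ge(n-(t+1)q)^t/t!$ and $q\le n/N_0$.
\end{proof}

Combining this with (\ref{sample}) and (\ref{pairs}) gives the following.

\begin{corollary}\label{upperlinear}
If a proper design $\B$ has a linear representation of dimension $\rho$, and $m\ll n^\rho$, then $P(n,m)\le(1+o(1))c(\B)^2m^2/\big(2\binom nt\big)$.
\end{corollary}

\subsection{The general case}

A code obtained from (\ref{dim}) may cover only a polynomially small fraction of the $t$-tuples, and losing even a constant fraction would spoil the result. We therefore fill each cell of a thin system with pieces of many translates of the code.

\begin{lemma}\label{uppergeneral}
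If $t<\beta<\dim\B$ and $m=n^{\beta+o(1)}$, then
\[
P(n,m)\le(1+o(1))\,c(\B)^2\frac{m^2}{2\binom nt}.
\]
\end{lemma}

\begin{proof}
Fix $\rho$ with $\beta<\rho<\dim\B$, fix $\epsilon>0$, and let $\delta>0$ be small. Put
\[
N=\lceil n^{3b^2\delta}\rceil,\qquad q=\lfloor n/N\rfloor,\qquad s=\lceil q^{3\delta}\rceil.
\]
By Lemmas \ref{reps}(ii) and \ref{blowup}, there is a thin $\B$-system $\Phi$ on $[N]$ with degrees $u_B=\Theta(n^{3b\delta})$ and
\begin{equation}\label{base}
\sum_Bu_B\le(1+\epsilon)\,c^2\,|\Phi|\Big/\binom Nt.
\end{equation}

{\em The code.} We claim that there is a $\B$-code $Y\subseteq\mathbb Z_q^k$ such that $|Y|\ge q^{\rho-\delta}$ and, for every block $B$, we have $|Y_B|\ge q^{t-2\delta}$ and all fibers of $Y\to Y_B$ have the same size. We use the method of types, as in Chan and Yeung \cite{CYe}.

Take $\xi$ and $h$ as in (\ref{dim}) with $\delta/2$ in place of $\delta$. After an arbitrarily small change in the constants, we may assume that the probabilities of $\xi$ are rational. Let $\ell$ be the largest multiple of their common denominator with $2^{\ell h}\le q$. Consider all sequences of $\ell$ words in which each word occurs with frequency exactly equal to its probability. Regard such a sequence as a single word, whose entry in position $x$ is the sequence of entries in position $x$. These words form a $\B$-code $Y$. For every $S\subseteq[k]$, the standard estimate for multinomial coefficients gives
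\[
\ell H(\xi_S)-O(\log\ell)\le\log|Y_S|\le\ell H(\xi_S).
\]
Each position takes at most $q$ values, which we rename as elements of $\mathbb Z_q$. The fibers have equal size because the permutations of the $\ell$ terms act transitively on $Y$. This proves the claim.

{\em The translates.} Choose $z_1,\dots,z_s\in\mathbb Z_q^k$ independently and uniformly. For each block $B$, define a hypergraph $\HH_B$ as follows. Its vertices are the pairs $(I,a)$ with $I\subseteq B$, $|I|=t$, and $a\in\mathbb Z_q^I$. For each $(i,y)\in[s]\times Y_B$, it has an edge consisting of the $\binom{|B|}t$ vertices $(I,y_I+(z_i)_I)$.

The projection $Y_B\to Y_I$ is a bijection. So the degree of each vertex is binomially distributed with mean $\Delta_B=s|Y_B|/q^t$, where $q^\delta\le\Delta_B\le s$. Two vertices of a common edge prescribe at least $t+1$ positions. Each translate takes these prescribed values with probability at most $1/q$, and does so in at most one edge. Since $s\le\sqrt q$, the two vertices lie in $2k+2$ or more edges with probability at most $q^{-k-1}$. There are $O(q^k)$ pairs to consider. By Chernoff's inequality and a union bound, we can fix the $z_i$ so that all degrees are $(1+o(1))\Delta_B$ and any two vertices lie in at most $2k+1$ edges. By Theorem \ref{PS}, we can then color the edges of $\HH_B$ properly with $\chi_B=(1+o(1))\Delta_B$ colors. Put $\Pi=\prod_B\chi_B$, so that $\Pi\le(2s)^b$.

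{\em The $k$-graph.} Give each cell $\phi|_B$ of $\Phi$ one of the $\chi_B$ colors of $\HH_B$, uniformly and independently. A triple $(\phi,i,y)\in\Phi\times[s]\times Y$ {\em survives} if, for every block $B$, the edge $(i,y_B)$ of $\HH_B$ has the color of the cell $\phi|_B$. For each surviving triple, let $G$ have the edge
\[
\big\{(\phi(x),\,y_x+(z_i)_x):x\in[k]\big\}\subseteq[N]\times\mathbb Z_q.
\]

Suppose that the edges of two surviving triples $(\phi,i,y)$ and $(\phi',i',y')$ share $t$ vertices. Then $\phi$ and $\phi'$ share a cell on some block $B$, and the edges $(i,y_B)$ and $(i',y'_B)$ of $\HH_B$ meet. These edges have the same color, so
\begin{equation}\label{share}
\phi|_B=\phi'|_B,\qquad i=i',\qquad y_B=y'_B.
\end{equation}
In particular, distinct surviving triples give distinct edges. The expected size of $G$ is therefore
\[
M=|\Phi|\,s\,|Y|/\Pi\ge|Y|/(2s)^b.
\]
If $\delta$ is small enough, then $M\gg m$.

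For a given $B$, at most $|\Phi|u_Bs|Y|^2/|Y_B|$ ordered pairs of triples satisfy (\ref{share}) with $\phi\ne\phi'$. As $\Phi$ is thin, such a pair involves $2b-1$ distinct cells, and it survives with probability $\chi_B/\Pi^2$. The contribution of these pairs to the expectation of $2p(G)$ is at most
\begin{equation}\label{main}
\frac{M^2}{|\Phi|}\sum_B\frac{u_B\chi_B}{s|Y_B|}=(1+o(1))\frac{M^2}{|\Phi|q^t}\sum_Bu_B.
\end{equation}
Pairs with $\phi=\phi'$ contribute at most $M\sum_B|Y|/|Y_B|\le bM|Y|q^{2\delta-t}$. The ratio of this to the right side of (\ref{main}) is
\[
O\bigg(\frac{q^{2\delta}\,\Pi}{s\sum_Bu_B}\bigg)=O\big(q^{(3b-1)\delta}n^{-3b\delta}\big)=o(1).
\]
Since $\binom Ntq^t\sim\binom nt$, it follows from (\ref{base}) that, for large $n$, the expectation of $p(G)$ is at most $\alpha M^2$, where $\alpha=(1+2\epsilon)c^2/\big(2\binom nt\big)$.

Let $M'$ be the size of $G$. The expectation of $\alpha(2MM'-M^2)$ is $\alpha M^2$, so some outcome has
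\[
0\le p(G)\le\alpha(2MM'-M^2)\le\alpha M'^2.
\]
This outcome has $M'\ge M/2\ge m$, and (\ref{sample}) completes the proof.
\end{proof}

\section{Determining $P(n,m)$}

We next find the cheapest designs of a given rank in several cases. A block is {\em long} if it has more than $t$ points.

\subsection{The cases $t=1$ and $j\ge k-t-1$}

\begin{lemma}\label{easy}
Let $1\le j\le k-t$, and suppose that $t=1$ or $j\ge k-t-1$. Then every design of rank at least $t+j$ has cost at least $\kappa(k,t,j)$.
\end{lemma}

\begin{proof}
If $t=1$, the design is a partition of $[k]$ into at least $j+1$ parts. Merging two parts lowers the cost, so we may assume that there are exactly $j+1$. By concavity, the cost is then least when $j$ of the parts are singletons.

Now let $j\ge k-t-1$. If $B$ and $B'$ are distinct long blocks, choose $x\in B\setminus B'$ and $x'\in B'\setminus B$. Then $[k]\setminus\{x,x'\}$ generates the design, which is impossible as the rank is at least $k-1$. So there is at most one long block, and the design is isomorphic to $\PP_i$ for some $i\ge j$.
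\end{proof}

\subsection{The case $t=2$}

The next lemma is a weighted relative of the theorems of de Bruijn and Erd\H os \cite{dBE} and of Dowling and Wilson \cite{DW} on the number of lines in a geometry. For $s\ge1$, put
\[
\sigma(s)=\binom s2-\binom s2^{1/2}.
\]
A $2$-wise balanced design on $k$ points has cost $\binom k2-\sum_B\sigma(|B|)$.

\begin{lemma}\label{lines}
If a $2$-wise balanced design $\B$ on $k\ge2$ points has rank $k-\nu$, then
\[
\sum_{B\in\B}\sigma(|B|)\le\sigma(\nu+2).
\]
Consequently, for $1\le j\le k-2$, every such design of rank at least $j+2$ has cost at least $\kappa(k,2,j)$.
\end{lemma}

\begin{proof}
For $s\ge2$, put $\tau(s)=\sigma(s)-\sigma(s-1)$. The function $\sqrt{s(s-1)/2}$ is concave for $s\ge1$, its first increment is $1$, and its derivative exceeds $1/\sqrt2$. Hence
\begin{equation}\label{tau}
s-2\le\tau(s)\le s-2+\tfrac13.
\end{equation}
In particular, $\sigma$ and $\tau$ are nondecreasing, and the second assertion follows from the first.

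We use induction on $k$. If there is no long block, then the sum is zero. Otherwise choose a point $v$ on a long block, taking one that lies on exactly one long block if possible. Let $B_1,\dots,B_a$ be the long blocks through $v$.

Delete $v$ from the design and discard the resulting blocks of size one. A generating set of the smaller design also generates $\B$, since $v$ lies on a long block. So the smaller design has rank at least $(k-1)-(\nu-1)$, and by induction its sum is at most $\sigma(\nu+1)$. It remains to prove that
\begin{equation}\label{step}
\sum_{i=1}^a\tau(|B_i|)\le\tau(\nu+2).
\end{equation}

Let $S$ consist of $v$ and one further point from each block through $v$. Then $S$ generates $\B$, and $|S|=k-\nu_0$, where $\nu_0=\sum_i(|B_i|-2)$. So $\nu\ge\nu_0$, which proves (\ref{step}) when $a=1$.

Suppose that $a\ge2$. By the choice of $v$, every point on a long block lies on a second one. Call a $3$-subset of a block not containing $v$ a {\em triple}. Every $B_i$ then meets a triple, and the points of a triple lie on three different blocks through $v$. Take a minimal family of triples $U_1,\dots,U_e$ that together meet all the $B_i$. Then $e\ge a/3$. By minimality, each $U_l$ meets a block $B_{i(l)}$ that meets no other triple of the family.

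Remove from $S$ the point other than $v$ on each $B_{i(l)}$. A closed set containing what remains contains all the other blocks through $v$. It therefore contains the two points of $U_l\setminus B_{i(l)}$, then the third point of $U_l$, and then $B_{i(l)}$. So the smaller set still generates $\B$, and $\nu\ge\nu_0+a/3$. By (\ref{tau}),
\[
\sum_{i=1}^a\tau(|B_i|)\le\nu_0+\frac a3\le\nu\le\tau(\nu+2).\qedhere
\]
\end{proof}

\subsection{Piecing things together}

For $t<\beta<k$, let $c_{k,t}(\beta)$ be the least cost of a design of dimension greater than $\beta$. Such designs exist, because $\PP_{k-t}$ has dimension $k$. There are finitely many designs, so $c_{k,t}$ is a step function.

\begin{theorem}\label{general}
Let $t<\beta<k$, and suppose that $\beta$ is not the dimension of any design. If $m=n^{\beta+o(1)}$, then
\[
P(n,m)\sim c_{k,t}(\beta)^2\frac{m^2}{2\binom nt}.
\]
\end{theorem}

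\begin{proof}
Apply Corollary \ref{lower}(ii) and Lemma \ref{uppergeneral}. The latter applies because a design of dimension greater than $t$ is proper.
\end{proof}

Just above the packing number, the condition on the dimension disappears.

\begin{theorem}\label{first}
Let $c$ be the least cost of a proper design. If $n^t\ll m\ll n^{t+1/\binom kt}$, then $P(n,m)\sim c^2m^2/\big(2\binom nt\big)$.
\end{theorem}

\begin{proof}
The lower bound is Corollary \ref{lower}(i) with $R=t$. A design has at most $\binom kt$ blocks, so the upper bound follows from Lemma \ref{reps}(ii) and Corollary \ref{upperlinear}.
\end{proof}

\begin{theorem}\label{explicit}
Let $1\le j\le k-t$, and suppose that $t\le2$ or $j\ge k-t-1$. If $n^{t+j-1}\ll m\ll n^{t+j}$, then
\[
P(n,m)\sim\kappa(k,t,j)^2\frac{m^2}{2\binom nt}.
\]
For $j=k-t$, this holds whenever $n^{k-1}\ll m\le\binom nk$.
\end{theorem}

\begin{proof}
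The lower bound follows from Corollary \ref{lower}(i) with $R=t+j-1$, together with Lemmas \ref{easy} and \ref{lines}. The upper bound follows from Lemma \ref{reps}(i) and Corollary \ref{upperlinear}. For $j=k-t$, we have $\kappa(k,t,j)=\binom kt$, and we may instead apply (\ref{sample}) to the complete $k$-graph.
\end{proof}

\section{Conclusion}

The function $P(n,m)$ is nondecreasing in $m$, and $T(n,\F(k,t),r)$ is the largest $m$ with $P(n,m)<r$. Applying Theorems \ref{general} and \ref{explicit} with $m$ close to $(1\pm\epsilon)\sqrt{2r\binom nt}/c$, for the relevant cost $c$, gives the following.

\begin{theorem}
Let $k>t\ge1$. For all but finitely many $\gamma\in(t,2k-t)$, if $r=n^{\gamma+o(1)}$, then
\[
T(n,\F(k,t),r)\sim\frac{\sqrt{2r\binom nt}}{c_{k,t}\big((\gamma+t)/2\big)}.
\]
\end{theorem}

\begin{theorem}\label{final}
Let $k\ge3$ and $1\le j\le k-2$. If $n^{2j}\ll r\ll n^{2j+2}$, then
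\[
T(n,\F(k),r)\sim\frac{n\sqrt r}{\binom k2-\binom{k-j}2+\sqrt{\binom{k-j}2}}.
\]
\end{theorem}

For the smallest case in which the constant changes, we obtain the following.

\begin{corollary}
We have
\[
T(n,\F(4),r)\sim\begin{cases}
n^2/12&\text{if $r\ll n^2$,}\\
n\sqrt r/(3+\sqrt3)&\text{if $n^2\ll r\ll n^4$,}\\
n\sqrt r/6&\text{if $n^4\ll r\ll n^6$.}
\end{cases}
\]
\end{corollary}

Pencils are not always optimal for larger $t$. The extended ternary Golay code is self-dual with minimum distance $6$, and the supports of its words of weight $6$ form the Steiner system $S(5,6,12)$. The code is therefore a linear representation of this design, of dimension $6$. The design has cost $132\sqrt6<324$, whereas $\kappa(12,5,1)=330+\sqrt{462}>351$.

Two questions remain open. First, Theorem \ref{final} does not give the leading constant when $r$ has the same order as one of $n^2,n^4,\dots,n^{2k-4}$. Second, for $t\ge3$ we have evaluated $c_{k,t}(\beta)$ only for $\beta$ near $t$, as a finite minimum, and for $\beta>k-2$. We do not know whether the dimension of a design is computable. The related problem of recognizing almost entropic matroids is undecidable \cite{Y}.

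\end{document}
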